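# A short proof of the sharp Skoda division theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Takakura's sharp $L^2$ division theorem for $(n,k)$-forms and generically surjective bundle morphisms on weakly pseudoconvex Kähler manifolds. The known proofs use the Ohsawa–Takegoshi twisted existence theorem and a system of differential equations. We obtain the sharp estimate from the ordinary Bochner–Kodaira–Nakano inequality, for one explicit weight, by Cauchy–Schwarz. The proof quotes no $\bar\partial$-existence theorem, and it shows that one of the two curvature hypotheses is unnecessary.

## 1. Introduction

Let $(X,\omega)$ be a Kähler manifold of dimension $n$ with a smooth plurisubharmonic exhaustion function $\psi\ge0$. Let $g:E\to Q$ be a morphism of holomorphic vector bundles. Assume that the analytic set $Z$ where $g$ is not surjective is nowhere dense. Let $h$ and $e^{-\phi}$ be smooth Hermitian metrics on $E$ and $\det Q$. Fix $0\le k\le n$ and put
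$$
X^\circ=X\setminus Z,\qquad r=\operatorname{rk}Q,\qquad q=\min(n-k,\operatorname{rk}E-r),\qquad \Phi=\log|\Lambda^r g|^2 .
$$
On $X^\circ$, the metric induced by $g$ on $\det Q$ is $e^{-\phi-\Phi}$. There we put $N=\ker g$ and let $g^*:Q\to N^\perp$ be the inverse of $g|_{N^\perp}$. The symbol $\ge_q$ denotes an inequality of Hermitian forms on the tensors of rank at most $q$ in $T_X\otimes E$.

Let $C,D,S$ be positive smooth functions on an open interval containing $\Phi(X^\circ)$, with
$$
D'=-C,\qquad (SD)'=-D,\qquad S'\le0 .
$$

**Theorem.** *Let $q\ge1$ and $a=q+1/S(\Phi)$. Assume that on $X^\circ$*
$$
(1+ra)\,i\Theta_E\ \ge_q\ a\,i\partial\bar\partial\phi\otimes \mathrm{Id}_E. \tag{H}
$$
*Let $f$ be a $\bar\partial$-closed $Q$-valued $(n,k)$-form on $X$ with $L^2_{\rm loc}$ coefficients, such that the right side of (1) is finite. Then there is a $\bar\partial$-closed $E$-valued $(n,k)$-form $F$ on $X$, with $L^2_{\rm loc}$ coefficients, such that $gF=f$ and*
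$$
\int_X C(\Phi)|F|^2e^{-q\Phi}dV_\omega\le\int_X\big(C(\Phi)+qD(\Phi)\big)|g^*f|^2e^{-q\Phi}dV_\omega. \tag{1}
$$

This is Theorem A of Takakura [T1], which assumes in addition that $i\Theta_E\ge_q0$ and $S'<0$. The estimate is sharp [T1, Example 1.7]. The statement in [T1] also allows the degenerate value $q=0$. In that case there is no equation to solve, and the statement needs a small correction, given in §4.

### Previous work

The division theorem is due to Skoda [S1, S2]. Demailly [D1] proved the version for $(n,k)$-forms. Their constant $1+q/\varepsilon$ corresponds to $C=e^{-\varepsilon t}$ and $S\equiv1/\varepsilon$. Varolin [V] obtained twisted versions.

Takakura's proof of (1) starts from the twisted existence theorem of Ohsawa–Takegoshi [OT]. Following Guan–Zhou [GZ], he determines three auxiliary functions from a system of differential equations. He deduces a refined Hörmander theorem and applies it to $N$ by estimating the inverse of a curvature operator. In [T2, §2] he gives a slightly simplified proof of a special case on pseudoconvex domains. It still uses the twisted theorem and the differential system.

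Division theorems have also been derived from $L^2$ extension [O] and from positivity of direct images [A]. I know of no proof of (1) by those methods. For extension, this is posed as a problem in [T2].

### What is new

We give $N$ the weight $S(\Phi)D(\Phi)e^{-q\Phi}$ and divide the test form by $S(\Phi)$. The curvature of this weight dominates a sum of two squares. One square controls the right side of the $\bar\partial$-equation. The other absorbs the derivative of $1/S(\Phi)$, leaving exactly the weight $C$. This removes the twisted identity, the twisted existence theorem, the differential system and all inverse curvature operators.

The argument just described is Steps 1–3 below. Steps 4 and 5 are limiting arguments. They also settle two points at $Z$ that [T1] does not discuss:

* $S(\Phi)$ can be unbounded near $Z$. The usual twisted theorem on complete Kähler manifolds assumes bounded twisting functions (see [XZ, Theorem 2.9]).
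* $C(\Phi)e^{-q\Phi}$ can tend to $0$ at $Z$. Then (1) alone does not give the local square integrability needed to extend the equation across $Z$.

Several ideas are borrowed. The reduction to $\ker g$ and the rank inequality in Step 1 are those of Skoda and Demailly. Multiplying by a function and absorbing its gradient into the curvature goes back to Donnelly–Fefferman [DF] and Berndtsson–Charpentier [BC]. Chen [C] and Błocki [B] used this idea for extension, and [MV] explains its relation to twisting. The change of Kähler metric in Step 4 is adapted from [D1].

## 2. Standard facts

Besides the Riesz representation theorem, weak compactness and interior elliptic regularity, we use three textbook facts. Square brackets denote the quadratic form associated with a curvature tensor or a real $(1,1)$-form.

**(F1) Gauss–Codazzi** [D2, V.14]. For $\xi\in T^{1,0}X^\circ$, let $\beta(\xi):N\to N^\perp$ be the second fundamental form, and let $|\beta(\xi)|$ be its Hilbert–Schmidt norm. For $\tau=\sum\xi_j\otimes e_j\in T_X\otimes N$, put $\beta\tau=\sum\beta(\xi_j)e_j$. If $b_1,\dots,b_r$ is an orthonormal basis of $N^\perp$, then
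$$
\Theta_N[\tau]=\Theta_E[\tau]-|\beta\tau|^2,\qquad
i\partial\bar\partial(\Phi+\phi)[\xi]=\sum_{l=1}^r\Theta_E[\xi\otimes b_l]+|\beta(\xi)|^2 .
$$
Moreover, $\bar\partial g^*=-\sum_j d\bar z_j\,\beta(\partial/\partial z_j)^*g^*$.

**(F2) Bochner–Kodaira–Nakano** [D2, VII.1, VII.2, VII.7]. Let $\alpha$ be a smooth compactly supported $(n,k+1)$-form on a Kähler manifold, with values in a Hermitian holomorphic bundle of curvature $\Theta$. In coordinates orthonormal at a point, write $\alpha=\sum_L\alpha_L\,dz\wedge d\bar z_L$, with increasing multi-indices $L$, and extend the coefficients antisymmetrically. For each increasing multi-index $K$ of length $k$, put
$$
\tau_K=\sum_{j\notin K}\frac{\partial}{\partial z_j}\otimes\alpha_{jK}.
$$
If $\vartheta$ is the formal adjoint of $\bar\partial$, then
$$
\int\sum_K\Theta[\tau_K]\,dV\le\|\vartheta\alpha\|^2+\|\bar\partial\alpha\|^2 .
$$

**(F3) Removable singularities** [D2, VIII, Lemma 7.3]. An $L^2_{\rm loc}$ form that is $\bar\partial$-closed outside a nowhere dense analytic set is $\bar\partial$-closed.

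## 3. Proof of the theorem

Put $W=SD$ and $\lambda=1/S$. The relations between $C,D,S$ become
$$
W'=-\lambda W,\qquad D=\lambda W,\qquad C=(\lambda^2-\lambda')W,\qquad\lambda'\ge0. \tag{2}
$$
From now on, these functions and their derivatives are evaluated at $\Phi$ unless another argument is shown.

Pointwise norms refer to $h$ and $\omega$. The inner product $(\cdot,\cdot)$, the norm $\|\cdot\|$ and the formal adjoint $\vartheta$ on $N$-valued forms refer to the measure
$$
d\mu=We^{-q\Phi}dV_\omega\quad\text{on }X^\circ.
$$

Let $v=g^*f$ and $\eta=\bar\partial v=(\bar\partial g^*)\wedge f$. On $X^\circ$, the form $\eta$ is $\bar\partial$-closed, $N$-valued and locally square integrable. We look for $F=v-u$, where $u$ is $N$-valued and $\bar\partial u=\eta$. Since $|F|^2=|v|^2+|u|^2$, the relations (2) turn (1) into
$$
\int(\lambda^2-\lambda')|u|^2d\mu\le A:=q\int\lambda|v|^2d\mu . \tag{3}
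$$

**Proposition.** *Let $P$ be a smooth function on $(0,\infty)$ with $P(y)\ge y$. Put*
$$
\sigma=P(\lambda),\qquad \nu=P'(\lambda),\qquad m=\sigma^2-\nu^2\lambda',\qquad A_\sigma=q\int\frac{\sigma^2}{\lambda}|v|^2d\mu .
$$
*If $m>0$ and $A_\sigma<\infty$, then $\bar\partial u=\eta$ has an $N$-valued solution on $X^\circ$ with $\int m|u|^2d\mu\le A_\sigma$.*

For $P(y)=y$ we have $\sigma=\lambda$ and $\nu=1$, and the conclusion is exactly (3). Other choices of $P$ serve only to cross $Z$ in Step 5. Steps 1–4 prove the proposition.

### Step 1. The curvature dominates two squares

Put $\Gamma=\frac a{1+ra}\,i\partial\bar\partial\phi$, so that (H) reads $i\Theta_E\ge_q\Gamma\otimes\mathrm{Id}$. Since $q\ge1$, (F1) gives
$$
a\,i\partial\bar\partial\Phi[\xi]\ \ge\ ar\,\Gamma[\xi]+a|\beta(\xi)|^2-(1+ra)\Gamma[\xi]\ =\ a|\beta(\xi)|^2-\Gamma[\xi].
$$
Write a tensor of rank at most $q$ in $T_X\otimes N$ as $\tau=\sum_{j=1}^q\xi_j\otimes e_j$, with the $e_j$ orthonormal. By Cauchy–Schwarz, $|\beta\tau|^2\le q\sum_j|\beta(\xi_j)|^2$. As $a=q+\lambda$, we get
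$$
\Theta_N[\tau]+a\sum_j i\partial\bar\partial\Phi[\xi_j]\ \ge\ a\sum_j|\beta(\xi_j)|^2-|\beta\tau|^2\ \ge\ \frac\lambda q|\beta\tau|^2 .
$$
By (2), the weight $We^{-q\Phi}$ has curvature $a\,i\partial\bar\partial\Phi+\lambda'\,i\partial\Phi\wedge\bar\partial\Phi$. Hence the curvature $\Theta$ of $(N,hWe^{-q\Phi})$, measured with $h$, satisfies
$$
\Theta[\tau]\ \ge\ \frac\lambda q|\beta\tau|^2+\lambda'\Big|\sum_j\partial\Phi(\xi_j)e_j\Big|^2 .
$$

Now let $\alpha$ be an $N$-valued $(n,k+1)$-form. Each $\tau_K$ has rank at most $\min(n-k,\operatorname{rk}N)=q$. Put $|\beta\alpha|^2=\sum_K|\beta\tau_K|^2$, and let $\iota$ be the pointwise adjoint of $\bar\partial\Phi\wedge\cdot$. Summing over $K$ gives
$$
\sum_K\Theta[\tau_K]\ \ge\ \frac\lambda q|\beta\alpha|^2+\lambda'|\iota\alpha|^2. \tag{4}
$$
Write $v=\sum_K v_K\,dz\wedge d\bar z_K$. The formula for $\bar\partial g^*$ gives $\langle\eta,\alpha\rangle=\pm\sum_K\langle v_K,\beta\tau_K\rangle$, so
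$$
|\langle\eta,\alpha\rangle|\le|v|\,|\beta\alpha|. \tag{5}
$$

### Step 2. The sharp inequality

Let $\alpha$ be smooth with compact support in $X^\circ$. The Leibniz rule gives
$$
\sigma\,\vartheta\alpha=\vartheta(\sigma\alpha)+\nu\lambda'\,\iota\alpha .
$$
Since $m+\nu^2\lambda'=\sigma^2$, Cauchy–Schwarz yields
$$
|\vartheta\alpha|^2\le m^{-1}|\vartheta(\sigma\alpha)|^2+\lambda'|\iota\alpha|^2 .
$$
Insert this and (4) into (F2). The two terms $\lambda'|\iota\alpha|^2$ cancel, leaving
$$
\int\frac\lambda q|\beta\alpha|^2d\mu\le\|m^{-1/2}\vartheta(\sigma\alpha)\|^2+\|\bar\partial\alpha\|^2 .
$$
With (5) and Cauchy–Schwarz, we obtain
$$
|(\eta,\sigma\alpha)|^2\le A_\sigma\Big(\|m^{-1/2}\vartheta(\sigma\alpha)\|^2+\|\bar\partial\alpha\|^2\Big). \tag{6}
$$

The same proof applies to any Kähler metric $\tilde\omega\ge\omega$ on an open set $Y\subset X^\circ$, and the constant $A_\sigma$ need not be changed. Indeed, (H) does not involve $\omega$. If we diagonalize $\tilde\omega$ with respect to $\omega$, with eigenvalues $\gamma_j\ge1$, then
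$$
|v|^2_{\tilde\omega}\,dV_{\tilde\omega}=\sum_K\frac{|v_K|^2}{\prod_{j\in K}\gamma_j}\,dV_\omega\le|v|^2_\omega\,dV_\omega .
$$

### Step 3. Solving the equation

In this step all norms and adjoints refer to such a pair $(Y,\tilde\omega)$. We assume:

$(*)$ $Y$ has a smooth exhaustion function $R$ such that $\sqrt S\,|\bar\partial R|_{\tilde\omega}$ is bounded.

By (6), the map
$$
\big(m^{-1/2}\vartheta(\sigma\alpha),\ \bar\partial\alpha\big)\longmapsto(\eta,\sigma\alpha)
$$
is a well-defined antilinear functional of norm at most $\sqrt{A_\sigma}$. By Riesz, it is represented by an element $(m^{1/2}u,w)$ of the $L^2$ closure of its domain. Thus, in the sense of distributions,
$$
\|m^{1/2}u\|^2+\|w\|^2\le A_\sigma,\qquad\bar\partial w=0,\qquad\sigma\zeta=\vartheta w,\quad\text{where }\zeta=\eta-\bar\partial u .
$$

We show that $\zeta=0$. Since $\bar\partial\zeta=0$, the form $w$ solves the elliptic system
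$$
(\bar\partial\vartheta+\vartheta\bar\partial)w=\bar\partial\log\sigma\wedge\vartheta w,
$$
which has smooth coefficients. So $w$ and $\zeta$ are smooth. For real $\rho\in C_c^\infty(Y)$, using $1/\sigma\le S$, we get
$$
\|\rho\sqrt\sigma\,\zeta\|^2=(\vartheta w,\rho^2\zeta)=2(w,\rho\,\bar\partial\rho\wedge\zeta)\le2\sup\big(\sqrt S\,|\bar\partial\rho|\big)\,\|w\|\,\|\rho\sqrt\sigma\,\zeta\| .
$$
Take $\rho=\chi(R/j)$, where $\chi$ is smooth, $\chi=1$ on $(-\infty,1]$ and $\chi=0$ on $[2,\infty)$. By $(*)$ the supremum is $O(1/j)$. Letting $j\to\infty$ gives $\zeta=0$, that is, $\bar\partial u=\eta$ on $Y$.

### Step 4. Exhausting $X^\circ$

Fix $c>\min\psi$ and let $Y=\{\psi<c\}\setminus Z$. We construct metrics on $Y$ that satisfy $(*)$ and decrease to $\omega$.

Let $M$ be the maximum of $\Phi$ on $\{\psi\le c\}$. Put
$$
p=\log\frac c{c-\psi}\ge0,\qquad x=3+S(M)+M-\Phi .
$$
Since $C>0$, (2) gives $S'=-\lambda'/\lambda^2>-1$. Therefore
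$$
x\ge3+S\quad\text{on }Y. \tag{7}
$$

The forms $\Theta_E$ and $i\partial\bar\partial\phi$ are bounded on $\{\psi\le c\}$. So (F1) gives $i\partial\bar\partial\Phi\ge-\kappa\omega$ on $Y$, for some constant $\kappa\ge0$. Let $\operatorname{li}$ be a primitive of $1/\log$ on $(1,\infty)$. Then
$$
\omega':=\kappa\omega+i\partial\bar\partial(p-\operatorname{li}x)\ \ge\ i\partial p\wedge\bar\partial p+\frac{i\partial x\wedge\bar\partial x}{x\log^2x}.
$$
For $\delta>0$, the Kähler metric $\tilde\omega=\omega+\delta^2\omega'$ therefore satisfies $|\bar\partial p|_{\tilde\omega}\le\delta^{-1}$ and $|\bar\partial x|_{\tilde\omega}\le\delta^{-1}\sqrt x\log x$. The function $R=\log\log(x+p)$ exhausts $Y$, and by (7),
$$
\sqrt S\,|\bar\partial R|_{\tilde\omega}\le\sqrt x\;\frac{\sqrt x\log x+1}{\delta\,x\log x}\le\frac2\delta .
$$
Thus $(*)$ holds.

Let $c_j\to\infty$. Choose $\delta_j$ so small that the corresponding metrics converge to $\omega$ locally uniformly on $X^\circ$. On every compact subset of $X^\circ$, the solutions $u_j$ from Step 3 satisfy $\limsup\int m|u_j|^2d\mu\le A_\sigma$, with norms taken for $\omega$. A subsequence converges weakly in $L^2_{\rm loc}(X^\circ)$. Its limit proves the proposition.

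### Step 5. Crossing $Z$

It remains to find a solution that satisfies (3) and is also square integrable near $Z$. For $0<\varepsilon\le1$ take $P(y)=y+\varepsilon y/(1+y)$. Then
$$
\sigma\le(1+\varepsilon)\lambda,\qquad\nu\ge1,\qquad\sigma-\lambda\nu=\frac{\varepsilon}{(1+S)^2}.
$$
Hence $A_\sigma\le(1+3\varepsilon)A$, and
$$
m=\nu^2(\lambda^2-\lambda')+(\sigma-\lambda\nu)(\sigma+\lambda\nu)\ \ge\ \lambda^2-\lambda'+\frac{\varepsilon\lambda}{(1+S)^2}.
$$
Let $J_0(u)$ be the left side of (3), and put
$$
J_1(u)=\int\frac{De^{-q\Phi}}{(1+S)^2}\,|u|^2\,dV_\omega .
$$
The proposition gives solutions $u_\varepsilon$ with
$$
J_0(u_\varepsilon)+\varepsilon J_1(u_\varepsilon)\le A+3\varepsilon A .
$$
If $J_0(u_\varepsilon)\le A$ for some $\varepsilon$, take $u=u_\varepsilon$. Otherwise $J_1(u_\varepsilon)\le3A$ for all $\varepsilon$, and we take a weak limit $u$ along a sequence $\varepsilon\to0$. In both cases $\bar\partial u=\eta$ on $X^\circ$, $J_0(u)\le A$ and $J_1(u)<\infty$. Also $J_1(v)\le A/q<\infty$.

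On each set $Y$ of Step 4 we have $D\ge D(M)$ and $1+S\le x$, and $e^{-q\Phi}$ is a constant multiple of $e^{qx}$. As $q\ge1$, the weight in $J_1$ has a positive lower bound on $Y$. Hence $F=v-u$ has $L^2_{\rm loc}$ coefficients on all of $X$. It is $\bar\partial$-closed by (F3), it satisfies $gF=f$, and (3) gives (1). ∎

## 4. Two remarks

Neither remark is used in the proof above.

**The case $q=0$.** Here $k=n$ or $N=0$, so $v=g^*f$ is already $\bar\partial$-closed on $X^\circ$. Every lifting $F$ of $f$ satisfies $|F|\ge|v|$. By (F3), the conclusion of the theorem therefore holds if and only if $v\in L^2_{\rm loc}(X)$. In that case $F=v$ gives equality in (1).

This condition is automatic if $Z=\emptyset$ or $\liminf_{t\to-\infty}C(t)>0$, but it cannot be omitted. On the unit disc, take trivial line bundles with flat metrics, $k=0$, $g=z$ and $f=dz$. For $t<0$ put
$$
C=e^t,\qquad D=1-e^t,\qquad S=\frac{e^t-1-t}{1-e^t}.
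$$
Then $D^2S'=e^t(1-t)-1<0$, and $C(\Phi)|g^*f|^2=|dz|^2$ is integrable. All hypotheses of [T1, Theorem A] hold, but $zF=dz$ has no holomorphic solution. So the theorem and this remark cover every case in which that statement is true.

**A shortcut for surjective $g$.** If $Z=\emptyset$ and one is willing to quote the classical Hörmander theorem, the argument of [BC] replaces Steps 2–5.

Work on $Y=\{\psi<c\}$. There the geometric data are bounded, and $\lambda$ is bounded away from zero. Hörmander's theorem [D2, VIII, Theorem 6.1] says the following. Suppose that $\gamma$ is a $\bar\partial$-closed $L^2$ form of type $(n,k+1)$, and that $|\langle\gamma,\alpha\rangle|^2\le G\sum_K\Theta[\tau_K]$ pointwise for all $\alpha$, with $G\ge0$ integrable. Then $\gamma$ has a $\bar\partial$-primitive of squared norm at most $\int G\,d\mu$.

By (4) and (5), $\bar\partial u=\eta$ is solvable on $Y$. Let $u$ be the solution of least norm in $L^2(\lambda\mu)$. Then $\lambda u$ is orthogonal to $\ker\bar\partial$ in $L^2(\mu)$. So it is the primitive of least norm of
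$$
\gamma=\lambda\eta+\lambda'\,\bar\partial\Phi\wedge u .
$$
By (4) and (5), we may take $G=q\lambda|v|^2+\lambda'|u|^2$. Hence
$$
\int_Y\lambda^2|u|^2d\mu\le A+\int_Y\lambda'|u|^2d\mu .
$$
This is (3) on $Y$, and a weak limit as $c\to\infty$ gives (3) on $X$.

## References

[A] R. Albesiano, *A degeneration approach to Skoda's division theorem*, arXiv:2212.07298.

[B] Z. Błocki, *Suita conjecture and the Ohsawa–Takegoshi extension theorem*, Invent. Math. 193 (2013), 149–158.

[BC] B. Berndtsson and Ph. Charpentier, *A Sobolev mapping property of the Bergman kernel*, Math. Z. 235 (2000), 1–10.

[C] B.-Y. Chen, *A simple proof of the Ohsawa–Takegoshi extension theorem*, arXiv:1105.2430.

[D1] J.-P. Demailly, *Estimations $L^2$ pour l'opérateur $\bar\partial$ d'un fibré vectoriel holomorphe semi-positif au-dessus d'une variété kählérienne complète*, Ann. Sci. École Norm. Sup. 15 (1982), 457–511.

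[D2] J.-P. Demailly, *Complex Analytic and Differential Geometry*, online book, 2012.

[DF] H. Donnelly and C. Fefferman, *$L^2$-cohomology and index theorem for the Bergman metric*, Ann. of Math. 118 (1983), 593–618.

[GZ] Q. Guan and X. Zhou, *A solution of an $L^2$ extension problem with an optimal estimate and applications*, Ann. of Math. 181 (2015), 1139–1208.

[MV] J. D. McNeal and D. Varolin, *$L^2$ estimates for the $\bar\partial$ operator*, arXiv:1502.08047.

[O] T. Ohsawa, *Generalization of a precise $L^2$ division theorem*, Adv. Stud. Pure Math. 42 (2004), 249–261.

[OT] T. Ohsawa and K. Takegoshi, *On the extension of $L^2$ holomorphic functions*, Math. Z. 195 (1987), 197–204.

[S1] H. Skoda, *Application des techniques $L^2$ à la théorie des idéaux d'une algèbre de fonctions holomorphes avec poids*, Ann. Sci. École Norm. Sup. 5 (1972), 545–579.

[S2] H. Skoda, *Morphismes surjectifs de fibrés vectoriels semi-positifs*, Ann. Sci. École Norm. Sup. 11 (1978), 577–611.

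[T1] M. Takakura, *On the sharp $L^2$-estimates of Skoda division theorem*, arXiv:2505.05938.

[T2] M. Takakura, *A generalized $L^2$ division theorem and the strong openness property of multiplier ideal sheaves*, arXiv:2609.36420.

[V] D. Varolin, *Division theorems and twisted complexes*, Math. Z. 259 (2008), 1–20.

[XZ] W. Xu and X. Zhou, *Optimal $L^2$ extensions of openness type*, arXiv:2202.04791.
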